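\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\hoLan}{hoLan}
\DeclareMathOperator{\DK}{DK}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ch}{\mathrm{Ch}}
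\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\dH}{d_{H}}
\newcommand{\dHo}{d_{\mathrm{Ho}}}
\newcommand{\dHC}{d_{HC}}

\title[Rectification of multiparameter interleavings]{Rectification of multiparameter interleavings, with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiparameter filtrations can be compared by the homotopy interleaving distance $\dH$, which requires a fully coherent interleaving, or by the interleaving distance $\dHo$ of the homotopy category, which requires only two maps and two homotopies. We prove that $\dH\le 3\,\dHo$ in any number of parameters and in any cofibrantly generated model category. We show that the constant $3$ is optimal, both for multiparameter chain complexes over any field and for one-parameter persistent spaces. The two distances are therefore equivalent, but not equal. Our examples also show that the constant $2$ in the one-parameter rectification theorem of Lanari and Scoccola must be replaced by $3$. As applications, we obtain the multiparameter form of the persistent Whitehead conjecture of Blumberg and Lesnick, and a Whitehead theorem for the Taylor telescope of poset cocalculus whose constant depends only on the codegree.
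\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection{Interleavings up to homotopy}

A multiparameter filtration of a space or a chain complex is a functor from $\R^n$ to a model category. Two such functors are \emph{$\delta$--interleaved} if there are maps in both directions that shift the parameter by $\delta$ and compose to the structure maps. This notion is not invariant under weak equivalence, and there are two standard ways to repair it.

The first is to ask for an interleaving after replacing both functors by weakly equivalent ones. This gives the \emph{homotopy interleaving distance} $\dH$ of Blumberg and Lesnick, who showed that it is the largest stable, homotopy invariant distance on persistent spaces \cite{BL}. The second is to ask for an interleaving in the homotopy category of functors. We denote the resulting distance by $\dHo$. For chain complexes it is the interleaving distance of the derived category, which is the kind of distance used in the sheaf-theoretic approach to persistence \cite{KS,BP}.

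To bound $\dHo$ one needs two maps and two homotopies. To bound $\dH$ one needs, in effect, an infinite system of higher coherences. Passing from the first kind of data to the second is called \emph{rectification}.

\subsubsection{Functor calculus}

Hem's poset cocalculus \cite{Hem} approximates a functor $F$ on $(\R_{\ge0})^n$ by a telescope $T_0F\to T_1F\to\cdots$. The functor $T_kF$ is the homotopy left Kan extension of the restriction of $F$ to the points with at most $k$ nonzero coordinates. The stability theorem of \cite[Section 6]{Hem} says that $T_k$ does not increase $\dH$, where parameters are shifted multiplicatively. To apply this theorem, one has to produce homotopy interleavings between multiparameter functors. Homotopy-level comparisons are also the subject of recent work on Rips filtrations and bifiltrations \cite{McC,OW}. It is thus a basic question whether rectification is possible in several parameters, and at what cost.

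\subsubsection{Related work}

The closest work is that of Lanari and Scoccola \cite{LS}, who ask how the homotopy invariant interleaving distances are related. They also treat a third distance $\dHC\le\dHo$, for which the interleaving diagrams only commute up to homotopy at each parameter value separately. In one parameter, \cite[Theorem A]{LS} states that $\dH\le2\,\dHC$, and they show that the constant cannot be less than $3/2$. In several parameters, they show that $\dH$ is not bounded by any multiple of $\dHC$. For this reason their multiparameter Whitehead theorem \cite[Theorem B]{LS} only gives an interleaving in the homotopy category.

For one-parameter chain complexes over a field, the distances $\dHo$ and $\dH$ coincide \cite{KNWY}. As far as we know, it was open whether they ever differ, and whether they are equivalent in more than one parameter.

\subsection{Main contributions}

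We answer both questions and find the exact constant. We work over any poset with a \emph{flow} (\autoref{sec:prelim}). This covers $\R^n$ with its usual shifts, as well as the multiplicative shifts of \cite{Hem}.

\begin{thmx}\label{thmA}
Let $P$ be a poset with a flow, and let $\M$ be a cofibrantly generated model category. For all $F,G\colon P\to\M$,
\[
\dHo(F,G)\le\dH(F,G)\le3\,\dHo(F,G).
\]
If $P=\R$, then moreover $\dH(F,G)\le3\,\dHC(F,G)$.
\end{thmx}

\begin{thmx}\label{thmB}
Let $c<3$. There are functors $F,G$ with $\dHo(F,G)\le1$ and $\dH(F,G)\ge c$ in each of the following settings:
\begin{enumerate}
\item[(i)] $F,G\colon\R^6\to\Ch_\Fb$, for any field $\Fb$;
\item[(ii)] $F,G\colon\R\to\Spaces$.
\end{enumerate}
\end{thmx}

Since $\dHC\le\dHo$, \autoref{thmB}(ii) contradicts the constant $2$ stated in \cite[Theorem A]{LS}. As that is a published result, we also give a short, elementary counterexample that is independent of the rest of the paper (\autoref{ex:elementary}). The qualitative conclusion of Lanari and Scoccola stands: their idea of rectifying along a single zigzag gives the constant $3$, and it is one of the two steps in our proof of \autoref{thmA}.

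The other step is a descent argument. We regard a functor $F$ on $P$ as the one-parameter family of its shifts, and show that a homotopy interleaving between two such families descends to $P$. The proof of \autoref{thmB} is algebraic. We build a pair of functors for which a homotopy interleaving of size less than $3$ would produce a $2\times2$ matrix satisfying an irreducible cubic equation.

We then deduce two persistent Whitehead theorems. The first extends to several parameters the statement conjectured by Blumberg and Lesnick \cite[Conjecture 8.6]{BL}. In the second, the constant depends neither on the number of parameters nor on the range of homological degrees.

\begin{thmx}\label{thmC}
\begin{enumerate}
\item[(i)] Let $F,G\colon\R^n\to\Spaces$ be projectively cofibrant and $d$--skeletal. If a map $F\to G^\delta$ induces $\delta$--interleavings on all homotopy groups, then $\dH(F,G)\le12(d+1)\delta$.
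\item[(ii)] Let $F,G\colon(\R_{\ge0})^n\to\Ch_\Fb$ be tame. If a map $F\to G^\delta$ induces $\delta$--interleavings on all homology modules, then $\dH(T_kF,T_kG)\le24(k+1)\delta$ for every $k$.
\end{enumerate}
\end{thmx}

We do not determine the best constant for chain complexes over a field in two to five parameters.

\subsection{Organization}

Section 2 collects the definitions and three known lemmas. In section 3, we prove \autoref{thmA} and give the elementary counterexample. Sections 4 and 5 prove the two parts of \autoref{thmB}. Section 6 contains the proof of \autoref{thmC}.

\subsection{Notation}

Throughout, $\M$ is a cofibrantly generated model category, and functor categories carry the projective model structure. We write $\simeq$ for a zigzag of weak equivalences, and $\Spaces$ for simplicial sets. Chain complexes are unbounded and homologically graded, and $D(P)=\Ho\Fun(P,\Ch_\Fb)$. For $x\in P$, the functor $\Fb\langle x\rangle$ is $\Fb$ on $\{y\ge x\}$ and zero elsewhere.

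\section{Preliminaries on homotopy interleavings}\label{sec:prelim}

A \emph{flow} on a poset $P$ is an action $r\mapsto\Gamma_r$ of the group $\R$ by automorphisms, such that $x\le\Gamma_rx$ for $r\ge0$ (compare \cite{dSMS}). On $\R^n$ we use $\Gamma_rx=x+(r,\dots,r)$, and on $(\R_{\ge0})^n$ we use $\Gamma_rx=e^rx$. For a functor $F$ on $P$, we write $F^r=F\circ\Gamma_r$. For $r\ge0$, we write $\tau^r\colon F\to F^r$ for the map given by the structure maps. Both descend to $\Ho\Fun(P,\M)$.

\begin{definition}
A \emph{$\delta$--interleaving} is a pair of maps $f\colon F\to G^\delta$ and $g\colon G\to F^\delta$ with $g^\delta f=\tau^{2\delta}$ and $f^\delta g=\tau^{2\delta}$. We say that $F,G\colon P\to\M$ are
\begin{itemize}
\item \emph{$\delta$--homotopy-interleaved} if some $F'\simeq F$ and $G'\simeq G$ are $\delta$--interleaved in $\Fun(P,\M)$;
\item \emph{weakly $\delta$--interleaved} if they are $\delta$--interleaved in $\Ho\Fun(P,\M)$;
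\item \emph{homotopy commutatively $\delta$--interleaved} if they are $\delta$--interleaved in $\Fun(P,\Ho\M)$.
\end{itemize}
The infima of such $\delta$ are $\dH(F,G)$, $\dHo(F,G)$ and $\dHC(F,G)$, respectively.
\end{definition}

Each condition implies the next, so $\dHC\le\dHo\le\dH$. A $\delta$--interleaving is the same as a functor on the preorder $I^\delta=P\times\{0,1\}$, where $(x,i)\le(y,j)$ if either $i=j$ and $x\le y$, or $\Gamma_\delta x\le y$.

The next two lemmas are known for particular flows. We recall why they hold for all flows.

\begin{lemma}[{\cite[Section 4]{BL}, \cite[Proposition 2.3]{LS}}]\label{lem:triangle}
The distance $\dH$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Let $(f,g)$ be a $\delta$--interleaving of $A$ and $B$, and let $h\colon B'\to B$ be a trivial fibration. Then $A'=A\times_{B^\delta}(B')^\delta$ is weakly equivalent to $A$. The projection $A'\to(B')^\delta$ and the map $(gh,\tau^{2\delta})\colon B'\to(A')^\delta$ form a $\delta$--interleaving. Objectwise functorial fibrant replacement preserves interleavings, and two weakly equivalent fibrant functors receive trivial fibrations from a common functor. Hence two homotopy interleavings can be pulled back to composable interleavings.
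\end{proof}

\begin{lemma}[{cf.\ \cite[Section 6.3]{Hem}}]\label{lem:cofibrant}
If $F$ and $G$ are $\delta$--homotopy-interleaved, then they have $\delta$--interleaved cofibrant models. Also, the restriction of a cofibrant functor to a lower set is cofibrant.
\end{lemma}

\begin{proof}
Replace the functor on $I^\delta$ by a cofibrant one. The inclusion of $P\times\{0\}$ has the left adjoint $(x,i)\mapsto\Gamma_{i\delta}x$, so restriction along it is left Quillen. The same holds for $P\times\{1\}$. Restriction to a lower set is left Quillen because its right adjoint is extension by the terminal object.
\end{proof}

\begin{lemma}[{\cite[Lemma 3.4]{LS}}]\label{lem:lift}
Every functor $\Z\to\Ho\M$ lifts, up to isomorphism, to a functor $\Z\to\M$. Two functors $\Z\to\M$ that become isomorphic in $\Fun(\Z,\Ho\M)$ are weakly equivalent.
\end{lemma}

A map of posets $\alpha\colon I\to J$ is \emph{homotopy final} if $\{i:\alpha(i)\ge j\}$ is contractible for each $j$. Restriction along such a map preserves homotopy colimits \cite[Theorem 30.5]{CS}. We will use that a nonempty poset with binary joins, or with binary meets, is contractible.

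\section{The rectification theorem}

\subsection{One parameter}

\begin{proposition}\label{prop:one}
If $X,Y\colon\R\to\M$ are homotopy commutatively $\delta$--interleaved, with $\delta>0$, then $\dH(X,Y)\le3\delta$.
\end{proposition}

\begin{proof}
Following \cite{LS}, we keep only the zigzag
\[
\cdots\to X(0)\to Y(\delta)\to X(2\delta)\to Y(3\delta)\to\cdots
\]
in $\Ho\M$, and lift it to $C\colon\Z\to\M$ by \autoref{lem:lift}. Put
\[
e(r)=2\lfloor(r+\delta)/2\delta\rfloor,\qquad o(r)=2\lfloor r/2\delta\rfloor+1 .
\]
By \autoref{lem:lift} applied to the even integers, $C\circ e$ is weakly equivalent to $r\mapsto X(\delta e(r))$. This functor is $\delta$--interleaved with $X$, since $|\delta e(r)-r|\le\delta$. In the same way, $\dH(C\circ o,Y)\le\delta$. Finally, $e(r)\le o(r+\delta)$ and $o(r)\le e(r+\delta)$, so $C\circ e$ and $C\circ o$ are $\delta$--interleaved. Now apply \autoref{lem:triangle}.
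\end{proof}

\subsection{Descent along the flow}

For \autoref{thmA}, we only need the case $Q=P$ of what follows. Smaller $Q$ will be used in \autoref{sec:spaces}.

\begin{definition}
A subposet $Q\subseteq P$ is a \emph{window} if the following hold for every $x\in P$.
\begin{enumerate}
\item The set $W_x=\{u\in\R:\Gamma_ux\in Q\}$ is a nonempty interval.
\item If $q\in Q$ and $q\le\Gamma_vx$, then $q\le\Gamma_ux$ for some $u\in W_x$ with $u\le v$.
\end{enumerate}
The \emph{orbit} of $F\colon P\to\M$ is the functor $O_QF\colon\R\to\Fun(Q,\M)$ given by $r\mapsto F^r|_Q$.
\end{definition}

We also view $O_QF$ as the functor $(r,q)\mapsto F(\Gamma_rq)$ on $\R\times Q$, with the flow acting on $r$.

\begin{lemma}\label{lem:band}
Let $W\subseteq\R$ be a nonempty interval and let $s<0$. Then the poset $C=\{(r,u)\in\R\times W:s\le r+u<0\}$, with the product order, is contractible.
\end{lemma}

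\begin{proof}
The lower sets $C_w=\{(r,u)\in C:u\le w,\ r<-w\}$, for $w\in W$, cover $C$. Hence their nerves cover the nerve of $C$. For a finite nonempty $\sigma\subseteq W$, the intersection $\bigcap_{w\in\sigma}C_w$ is closed under coordinatewise maxima. It is nonempty if and only if $\max\sigma-\min\sigma<|s|$. By the nerve theorem, $C$ is equivalent to the simplicial complex of all such $\sigma$. That complex is also the nerve of the cover of $W$ by its open balls of radius $|s|/2$, so it is contractible.
\end{proof}

\begin{proposition}\label{prop:descent}
If $Q\subseteq P$ is a window, then $\dH(F,G)\le\dH(O_QF,O_QG)$ for all $F,G\colon P\to\M$.
\end{proposition}

\begin{proof}
We may assume that $F$ and $G$ are fibrant and cofibrant. Write $y\ll x$ if $y\le\Gamma_sx$ for some $s<0$, and put
\[
F_-(x)=\colim_{y\ll x}F(y).
\]
For every $\varepsilon>0$, the maps $F_-(x)\to F(x)\to F_-(\Gamma_\varepsilon x)$ give an $\varepsilon$--interleaving. So $\dH(F,F_-)=0$, and likewise for $G$.

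For $Z\colon\R\times Q\to\M$, define $Z_!\colon P\to\M$ by
\[
Z_!(x)=\colim_{D_x}Z,\qquad D_x=\{(r,q)\in\R\times Q:\Gamma_rq\ll x\}.
\]
Translation of $r$ by $\delta$ identifies $D_x$ with $D_{\Gamma_\delta x}$. This gives an isomorphism $(Z^\delta)_!\cong(Z_!)^\delta$, under which $(\tau^\delta)_!=\tau^\delta$. Thus $Z\mapsto Z_!$ preserves $\delta$--interleavings. By Lemmas \ref{lem:triangle} and \ref{lem:cofibrant}, it suffices to prove that $Z_!\simeq F_-$ whenever $Z$ is cofibrant and $Z\simeq O_QF$.

As $O_QF$ is fibrant, there is a weak equivalence $Z\to O_QF$, and it induces a map $Z_!\to F_-$. Fix $x$. The colimits defining $Z_!(x)$ and $F_-(x)$ are taken over lower sets, so they are homotopy colimits. The map between them is the comparison map for the homotopy colimit of $F$ along the right side of the commutative square
\[
\begin{array}{ccc}
B=\{(r,u)\in\R\times W_x:r+u<0\}&\xrightarrow{\ (r,\,\Gamma_ux)\ }&D_x\\[2pt]
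{\scriptstyle r+u}\big\downarrow&&\big\downarrow{\scriptstyle\Gamma_rq}\\[2pt]
(-\infty,0)&\xrightarrow{\ \ \Gamma_sx\ \ }&\{y:y\ll x\}.
\end{array}
\]
It is enough to show that the other three sides are homotopy final. For the left side, this is \autoref{lem:band}. For the bottom side, the relevant posets are nonempty and totally ordered. For the top side, let $(r,q)\in D_x$, and consider
\[
\{(r',u)\in B:r'\ge r,\ \Gamma_ux\ge q\}.
\]
This poset is closed under coordinatewise minima. We have $q\le\Gamma_vx$ for some $v<-r$, so by condition (2) it contains an element $(r,u)$. Hence it is contractible.
\end{proof}

\begin{proof}[Proof of \autoref{thmA}]
The last claim is \autoref{prop:one}. Suppose that $(f,g)$ is a weak $\delta$--interleaving of $F$ and $G$, with $\delta>0$. The shifts $f^r$ and $g^r$ form a homotopy commutative $\delta$--interleaving of the orbits $O_PF,O_PG\colon\R\to\Fun(P,\M)$. The model category $\Fun(P,\M)$ is cofibrantly generated, so \autoref{prop:one} gives $\dH(O_PF,O_PG)\le3\delta$. By \autoref{prop:descent}, $\dH(F,G)\le3\delta$.
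\end{proof}

\subsection{A nonexample}

We show directly that no constant below $3$ works in \autoref{prop:one}, even if one only asks for a weak interleaving.

\begin{example}\label{ex:elementary}
Fix $m\ge1$. Let $\Kc$ be the dg category over $\Fb$ with objects $x_r,y_r$ for $r\in\Z$, freely generated by arrows of degree $0$,
\[
t\colon x_r\to x_{r+1},\quad t\colon y_r\to y_{r+1},\quad f_r\colon x_r\to y_{r+m},\quad g_r\colon y_r\to x_{r+m},
\]
and by arrows $\phi_r,\psi_r,h_r,h'_r$ of degree $1$, with
\begin{align*}
d\phi_r&=tf_r-f_{r+1}t,& dh_r&=g_{r+m}f_r-t^{2m},\\
d\psi_r&=tg_r-g_{r+1}t,& dh'_r&=f_{r+m}g_r-t^{2m}.
\end{align*}
Let $\M$ be the category of right dg $\Kc$--modules, with the projective model structure. Put $X(r)=\Kc(-,x_{\lfloor r\rfloor})$ and $Y(r)=\Kc(-,y_{\lfloor r\rfloor})$, with structure maps given by $t$. By construction, $\dHC(X,Y)\le m$. We claim that $\dHo(X,Y)\ge n$, where $n=3m-2$.

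Suppose that $X$ and $Y$ are weakly $n$--interleaved, and restrict them to $\Z$. As $\Z$ is freely generated by the arrows $r\to r+1$, a map $X\to Y^n$ in the homotopy category is represented by elements
\[
a_r\in\Kc(x_r,y_{r+n})_0,\quad\alpha_r\in\Kc(x_r,y_{r+n+1})_1,\quad\text{with}\quad d\alpha_r=ta_r-a_{r+1}t .
\]
Let $(b_r,\beta_r)$ represent the map $Y\to X^n$. The composite is $\tau^{2n}$, so there are elements $\xi_r$ of degree $1$ and $\kappa_r$ of degree $2$ with
\begin{equation}\label{eq:elementary}
b_{r+n}a_r-t^{2n}=d\xi_r,\qquad \beta_{r+n}a_r+b_{r+n+1}\alpha_r=t\xi_r-\xi_{r+1}t+d\kappa_r .
\end{equation}

Every morphism is a linear combination of paths. In degree $0$, let $E$ be the sum of the coefficients. In degree $1$, let $N$ be the sum of the coefficients of the paths containing $\phi_0$. Then $E$ is multiplicative, $N(a\alpha b)=E(a)N(\alpha)E(b)$ for $a,b$ of degree $0$, and both $E$ and $N$ vanish on boundaries. Hence $\lambda=E(a_r)$ and $\mu=E(b_r)$ do not depend on $r$, and $\lambda\mu=1$.

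Since $n+1<3m$, each path in $a_r$ has the form $t^if_jt^l$, each path in $\alpha_r$ has the form $t^i\phi_jt^l$, and each path in $\beta_r$ has the form $t^i\psi_jt^l$. So $N(\beta_r)=0$, and \eqref{eq:elementary} gives $\mu N(\alpha_r)=N(\xi_r)-N(\xi_{r+1})$. As $N(\xi_r)=0$ for large $|r|$, we get $\sum_rN(\alpha_r)=0$.

On the other hand, let $L(a_r)$ be the sum of the coefficients of the paths $t^if_jt^l$ with $j\le0$. The formula for $d\alpha_r$ gives $N(\alpha_r)=L(a_r)-L(a_{r+1})$. Now $L(a_r)$ equals $\lambda$ for very negative $r$, and $0$ for positive $r$. So $\sum_rN(\alpha_r)=\lambda\ne0$, a contradiction.
\end{example}

\section{Optimality for chain complexes}\label{sec:complexes}

In this section we fix $c\in[0,3)$, and we put $j_0=\lfloor4/(3-c)\rfloor$ and $J=6j_0+6$.

\subsection{An algebraic obstruction}

Let $R=\Fb[p,\theta]$, and let $\mathrm{Cl}$ be the Clifford algebra over $R$ generated by $u$ and $\eta$, with relations
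\[
u^2=p,\qquad\eta^2=0,\qquad u\eta+\eta u=\theta .
\]
It is free over $R$ on $1,u,\eta,u\eta$. We give it two gradings:
\[
\begin{array}{c|cccc}
&u&p&\eta&\theta\\\hline
\text{degree}&0&0&1&1\\
\text{weight}&1&2&2&3
\end{array}
\]
The \emph{parity} of a monomial is the sum of its degree and its weight, modulo $2$. Thus $u,\eta$ are odd and $p,\theta$ are even. Let $\partial$ be the $R$--linear derivation, with signs given by parity, such that $\partial u=0$ and $\partial\eta=1-p$. It respects the three relations, squares to zero, and lowers degree by one. It does not raise weight, and it preserves weight modulo $2$.

Let $\Sc\subseteq M_2(\mathrm{Cl})$ consist of the matrices whose $(i,l)$ entry is a combination of monomials of weight congruent to $i+l$ modulo $2$, for $i,l\in\{0,1\}$. Let $e_0,e_1$ be the diagonal idempotents, and let $\Sc(w)$ be the part of weight at most $w$. The operator $d=(e_0-e_1)\partial$ satisfies the Leibniz rule with signs given by degree. So $(\Sc,d)$ is a filtered dg algebra.

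An \emph{$\Sc$--module} is a functor $Z\colon\R\to\Ch_\Fb$ with a natural, associative and unital right action $Z(w)\otimes\Sc(w')\to Z(w+w')$. In particular, $1\in\Sc(w')$ acts by the structure map. Consider the modules
\[
X=e_0\Sc,\qquad Y=e_1\Sc .
\]
Left multiplication by $u$, placed in either off-diagonal entry, gives maps $f\colon X\to Y^1$ and $g\colon Y\to X^1$. Left multiplication by $\eta e_0$ gives a homotopy $h$ with $dh+hd=\tau^2-g^1f$. In the same way, $-\eta e_1$ gives a homotopy for $f^1g$.

\begin{lemma}\label{lem:cubic}
\begin{enumerate}
\item[(a)] An odd element of degree $j$ in $\Sc((j+1)c)$ has the form $au+b\eta$, with $a\in M_2(\Fb[\theta])$ and $b\in M_2(R)$. It is zero if $j>j_0$.
\item[(b)] No element $U=au+b\eta$, with $a\in M_2(\Fb[\theta])$ and $b\in M_2(R)$, satisfies $\partial U+U^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The odd monomials of degree $j$ are $\theta^jp^mu$, of weight $3j+2m+1$, and $\theta^{j-1}p^m\eta$, of weight $3j+2m-1$. As $(j+1)c<3j+3$, the first kind only occurs with $m=0$. If either kind occurs, then $3j-1\le(j+1)c$, so $j\le j_0$.

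(b) We compute
\[
\partial U+U^2=b(1+\theta a-p)+a^2p+(ab-ba)u\eta .
\]
So the equation implies $b(1+\theta a-p)+a^2p=1$. This is an identity of polynomials in the central variable $p$, with coefficients in $M_2(\Fb[\theta])$. The substitution $\sum m_ip^i\mapsto\sum m_i(1+\theta a)^i$ kills every left multiple of $1+\theta a-p$. Hence
\[
\theta a^3+a^2-1=0 .
\]
The polynomial $\theta z^3+z^2-1$ is linear in $\theta$ with coprime coefficients. By Gauss's lemma, it is irreducible in $\Fb(\theta)[z]$. It therefore cannot annihilate a $2\times2$ matrix over $\Fb(\theta)$.
\end{proof}

The next proof adapts the construction of a system of higher homotopies from commutative algebra \cite[Section 7]{Eis}.

\begin{proposition}\label{prop:obstruction}
Let $X\to Z_0$ and $Y\to Z_1$ be maps of $\Sc$--modules that are isomorphisms on homology in degrees less than $J$, at all $w\le J$. Then the $\Sc$--modules $Z_0$ and $Z_1$ are not $c$--interleaved.
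\end{proposition}

\begin{proof}
Suppose that they are. Put $Z=Z_0\oplus Z_1$, and let $v\colon Z\to Z^c$ be the sum of the two interleaving maps, so that $v^2=\tau^{2c}$. Give an element of degree $j$ in $Z_ie_l$ the parity $j+i+l$. Let $\partial$ be $d$ on $Z_0$ and $-d$ on $Z_1$. Then $\partial v=-v\partial$, and $\partial$ satisfies the Leibniz rule for the action of $(\Sc,\partial)$, with signs given by parity. The given map $\Sc=X\oplus Y\to Z$ has the form $a\mapsto z_0a$, for an even cycle $z_0\in Z(0)$ of degree $0$.

We construct odd elements $\sigma_j\in\Sc((j+1)c)$ and even elements $z_j\in Z(jc)$, both of degree $j$. Form the formal sums $U=\sum\sigma_j$ and $z=\sum z_j$, and put
\[
\Omega=\partial U+U^2-1,\qquad\Xi=\partial z+vz-zU .
\]
Their components of degree $j$ are $\Omega_j\in\Sc((j+2)c)$ and $\Xi_j\in Z((j+1)c)$. For any choice of the $\sigma_j$ and $z_j$, expanding the definitions gives
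\begin{equation}\label{eq:bianchi}
\partial\Omega=\Omega U-U\Omega,\qquad\partial\Xi=-v\Xi-\Xi U-z\Omega .
\end{equation}

Let $0\le j\le2j_0+1$. Suppose that $\sigma_0,\dots,\sigma_{j-1}$ and $z_0,\dots,z_j$ have been chosen so that $\Omega_i=0$ for $i\le j-2$ and $\Xi_i=0$ for $i\le j-1$. This holds for $j=0$. Set the remaining terms to zero for the moment. By \eqref{eq:bianchi},
\[
\partial\Omega_{j-1}=0,\qquad\partial\Xi_j=-z_0\Omega_{j-1}.
\]
These elements lie at $w=(j+1)c\le J$, and $j<J$. Since $a\mapsto z_0a$ is injective on homology there, we can choose $\sigma_j$ with $\partial\sigma_j=-\Omega_{j-1}$. Then $\Xi_j-z_0\sigma_j$ is a cycle. Since $a\mapsto z_0a$ is surjective on homology, we can add a cycle to $\sigma_j$ so that $\Xi_j-z_0\sigma_j=-\partial z_{j+1}$ for some $z_{j+1}$. All complexes split by parity, so these elements can be chosen with the required parities. With them, $\Omega_{j-1}$ and $\Xi_j$ vanish, and the lower components are unchanged.

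At the end, $\Omega_i=0$ for all $i\le2j_0$. By \autoref{lem:cubic}(a), $\sigma_j=0$ for $j>j_0$, so $\Omega_i=0$ for $i>2j_0$ as well. Thus $\partial U+U^2=1$ in $\Sc$, contradicting \autoref{lem:cubic}.
\end{proof}

\subsection{A universal weak interleaving}

We now move the obstruction from $\Sc$--modules to functors on a poset. Let $S=\{x_0,x_1,x_2,y_0,y_1,y_2\}$, and say that $x_i$ and $y_i$ have \emph{level} $i$. Define
\[
\ell(x_i,x_j)=\ell(y_i,y_j)=0\ \ (i\le j),\qquad\ell(x_i,y_j)=\ell(y_i,x_j)=1\ \ (i<j),
\]
and let $\ell=\infty$ on all other pairs. Then $\ell$ satisfies the triangle inequality. Let $E=\R\times S$, where $(r,s)\le(r',s')$ if $r+\ell(s,s')\le r'$, and let the flow translate $r$.

Call the relations $(r,x_i)\le(r,x_j)$ and $(r,y_i)\le(r,y_j)$ \emph{vertical}. Each of them induces a map between functors of the form $\Fb\langle-\rangle$, which we also call vertical. An object of $D(E)$ is \emph{local} if it sends vertical relations to quasi-isomorphisms. By Bousfield localization \cite{Nee}, the inclusion of the local objects has a left adjoint $L$. The cone of $A\to LA$ lies in the localizing subcategory generated by the cones of the vertical maps. Since shifts preserve local objects, $L$ commutes with shifts and with the maps $\tau^r$.

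Put $A_i=\Fb\langle(0,x_i)\rangle$ and $B_i=\Fb\langle(0,y_i)\rangle$, and define
\[
F=LA_0,\qquad G=LB_0 .
\]

\begin{lemma}\label{lem:weak}
The functors $F$ and $G$ are weakly $1$--interleaved. Their homology at $(r,s)$ vanishes in negative degrees, and vanishes in all degrees if $r<0$.
\end{lemma}

\begin{proof}
The vertical maps identify each $LA_i$ with $F$, and each $LB_i$ with $G$. For $i<j$, the order on $E$ gives maps $A_j\to B_i^1$ and $B_j\to A_i^1$. Every diagram of such canonical maps commutes. Hence they induce a single map $F\to G^1$ and a single map $G\to F^1$. The composite $A_2\to B_1^1\to A_0^2$ equals $A_2\to A_0\xrightarrow{\tau^2}A_0^2$, and similarly for $B_2$. So these two maps form a weak interleaving.

Let $F^+\to F$ be obtained by taking connective covers, and replacing the values with $r<0$ by zero. Then $F^+$ is local, and $A_0\to F$ factors through it. By the universal property of $L$, the functor $F$ is a retract of $F^+$ in $D(E)$. The same applies to $G$.
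\end{proof}

\begin{proposition}\label{prop:universal}
Let $F\to F'$ and $G\to G'$ be maps in $D(E)$ that are isomorphisms on homology in degrees at most $J$, at all $(r,s)$ with $r\le J$. Then $F'$ and $G'$ are not $c$--homotopy-interleaved.
\end{proposition}

\begin{proof}
We first define $\Sc$--modules $K(s)$ for $s\in S$. Put $K(x_0)=K(x_2)=X$ and $K(y_0)=K(y_2)=Y$. Let $K(x_1)$ be the mapping path object of $f$:
\[
K(x_1)_n=X_n\oplus Y^1_n\oplus Y^1_{n+1},\qquad d(a,b,\xi)=(da,\,db,\,b-fa-d\xi).
\]
Let $K(y_1)$ be the mapping path object of $g$. The first two projections give maps $K(x_1)\to K(x_0)$ and $K(x_1)\to K(y_0)^1$. We also define
\begin{align*}
K(x_2)&\to K(x_1),& a&\mapsto(a,fa,0),\\
K(x_2)&\to K(y_1)^1,& a&\mapsto(fa,\tau^2a,ha).
\end{align*}
The maps out of $K(y_1)$ and $K(y_2)$ are defined symmetrically. Both composites $K(x_2)\to K(y_0)^1$ equal $f$. The composite $K(x_2)\to K(x_1)\to K(x_0)$ is the identity, and the composite $K(x_2)\to K(y_1)^1\to K(x_0)^2$ is $\tau^2$. Hence $(r,s)\mapsto K(s)^{-r}$ is a functor from $E^{\mathrm{op}}$ to $\Sc$--modules. It sends vertical relations to quasi-isomorphisms.

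For $A\colon E\to\Ch_\Fb$, consider the $\Sc$--module
\[
\Phi A=\int^{(r,s)\in E}A(r,s)\otimes K(s)^{-r}.
\]
We have $\Phi\,\Fb\langle(r,s)\rangle=K(s)^{-r}$. The functor $\Phi$ commutes with shifts and with the maps $\tau^r$, so it preserves interleavings. Its left derived functor $\mathbb L\Phi$ is computed by the two-sided bar construction, and has the following two properties.
\begin{enumerate}
\item It is exact, preserves sums, and inverts the vertical maps. So it inverts $A_0\to F$ and $B_0\to G$.
\item If $H_i(C(r,s))=0$ for all $i\le J$ and $r\le J$, then $H_i(\mathbb L\Phi(C)(w))=0$ for all $i\le J$ and $w\le J$. Indeed, the bar construction at $w$ is built from nonnegative suspensions of complexes $C(r,s)\otimes K(s')(w-r')$, with $r\le r'$. The second factor has no homology in negative degrees, and is acyclic if $r'>w$.
\end{enumerate}

Suppose that $F'$ and $G'$ are $c$--homotopy-interleaved. By \autoref{lem:cofibrant}, we may assume that they are cofibrant and $c$--interleaved. Represent the composites $A_0\to F'$ and $B_0\to G'$ by natural transformations. Applying $\Phi$ gives maps $X\to\Phi F'$ and $Y\to\Phi G'$ to $c$--interleaved $\Sc$--modules. By (1), and by (2) applied to the cones of $F\to F'$ and $G\to G'$, they satisfy the hypothesis of \autoref{prop:obstruction}. This is a contradiction.
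\end{proof}

\begin{proof}[Proof of \autoref{thmB}(i)]
Put $\ell'=\min(\ell,J+1)$, and consider the Fr\'echet-type map
\[
\iota\colon E\to\R^S=\R^6,\qquad\iota(r,s)=\big(r-\ell'(s'',s)\big)_{s''\in S}.
\]
By the triangle inequality, $\iota(r,s)\le\iota(r',s')$ if and only if $r+\ell'(s,s')\le r'$. So $\iota$ preserves the order, and it commutes with the flows. Hence $\hoLan_\iota F$ and $\hoLan_\iota G$ are weakly $1$--interleaved.

Let $r\le J$. An element $(r',s')$ with $\iota(r',s')\le\iota(r,s)$ either lies below $(r,s)$ in $E$, or has $r'<0$. As $F$ is acyclic for $r'<0$, the bar construction shows that the unit $F\to\iota^*\hoLan_\iota F$ is a quasi-isomorphism at $(r,s)$. The same holds for $G$. If $\hoLan_\iota F$ and $\hoLan_\iota G$ were $c$--homotopy-interleaved, then so would be their restrictions along $\iota$. This would contradict \autoref{prop:universal}.
\end{proof}

\begin{remark}
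The exponential map identifies $\R^6$ with the interior of $(\R_{\ge0})^6$. Extending by zero shows that the constant $3$ is also optimal for the multiplicative interleaving distance of \cite{Hem}.
\end{remark}

\section{Optimality for persistent spaces}\label{sec:spaces}

We now take $\Fb=\Q$. We first trade the extra parameters for a finite cubical diagram, and then store that diagram in the action of a fundamental group.

\subsection{Reduction to cubical diagrams}

\begin{lemma}\label{lem:cube}
For every $c<3$, there are integers $m,N\ge2$ and functors $V,W\colon\R\to\Fun(\{0,1\}^m,\Ch_\Q)$ such that:
\begin{enumerate}
\item $V$ and $W$ are weakly $1$--interleaved, and $\dH(V,W)\ge c$;
\item their homology lies in degrees $0,\dots,N-1$, and vanishes for $r<-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon$, the reciprocal of a positive integer, such that $0\le c+2\varepsilon<3$ (we may assume $c\ge0$). Let $J$ be the integer associated to $c+2\varepsilon$ in \autoref{sec:complexes}. Let $F'$ and $G'$ be the truncations of $F$ and $G$ to homological degrees at most $J$. They are weakly $1$--interleaved, and $\dH(F',G')\ge c+2\varepsilon$ by \autoref{prop:universal}.

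The subposet $Q=\{(\rho,s)\in E:0\le\rho\le\operatorname{level}(s)\}$ is a window. Condition (1) is clear. For condition (2), note that if $(\rho,s)\in Q$ and $\ell(s,s')<\infty$, then $(\rho+\ell(s,s'),s')\in Q$. So $\dH(O_QF',O_QG')\ge c+2\varepsilon$, by \autoref{prop:descent}.

Let $Q'\subseteq Q$ be the finite subposet where $\rho\in\varepsilon\Z$. Rounding $\rho$ down gives an order-preserving map $\pi\colon Q\to Q'$ with $\pi q\le q\le\Gamma_\varepsilon\pi q$. Let $V'$ and $W'$ be the restrictions of the two orbits to $Q'$. Then $\pi^*V'$ is $\varepsilon$--interleaved with $O_QF'$, and $\pi^*W'$ is $\varepsilon$--interleaved with $O_QG'$. Hence
\[
\dH(V',W')\ge\dH(\pi^*V',\pi^*W')\ge c .
\]
Also, $V'$ and $W'$ are weakly $1$--interleaved, and they are acyclic for $r<-2$ by \autoref{lem:weak}.

Finally, embed $Q'$ as a full subposet of $\{0,1\}^m$, with $m=|Q'|$, by sending each element to the set of elements below it. Let $V$ and $W$ be the homotopy left Kan extensions of $V'$ and $W'$. They restrict back to $V'$ and $W'$, which gives (1). By the bar construction, (2) holds with $N=J+m+1$.
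\end{proof}

\subsection{Cubes as representations of a group}

Let $\Pi$ be the product of $m$ infinite dihedral groups, where the $i$th factor is generated by involutions $s_i$ and $s_i'$.

Given a cube $A\colon\{0,1\}^m\to\Ch_\Q$, put $\Psi A=\bigoplus_vA(v)$. Let $a_i$ act on $A(v)$ as the structure map in direction $i$ if $v_i=0$, and as zero if $v_i=1$. Let $s_i$ act on $A(v)$ by $(-1)^{v_i}$, and let $s_i'$ act by $s_i+a_i$. These are involutions, and they commute for different $i$. So $\Psi A$ is a complex of $\Q\Pi$--modules.

Conversely, given a complex $M$ of $\Q\Pi$--modules, let $(\Theta M)(v)$ be the joint eigenspace where each $s_i$ acts by $(-1)^{v_i}$. The commuting operators $\frac14(1-s_i)s_i'(1+s_i)$ make $\Theta M$ into a cube. Both $\Psi$ and $\Theta$ are exact, and $\Theta\Psi\cong\mathrm{id}$.

For $0\le j\le2m$, let $\Pi_j$ be the subgroup generated by the first $j$ elements of the list $s_1,s_1',\dots,s_m,s_m'$.

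\begin{lemma}\label{lem:inner}
An automorphism $\alpha$ of $\Pi$ that preserves every $\Pi_j$ is inner.
\end{lemma}

\begin{proof}
The group $\Pi_{2i-2}$ has trivial center. So its centralizer in $\Pi_{2i-1}$ is $\langle s_i\rangle$, and its centralizer in $\Pi_{2i}$ is the $i$th factor. Hence $\alpha$ preserves the $i$th factor and fixes $s_i$. It sends $s_is_i'$, which generates the translation subgroup, to itself or to its inverse. Thus $\alpha$ acts on the $i$th factor as the identity or as conjugation by $s_i$.
\end{proof}

\begin{proof}[Proof of \autoref{thmB}(ii)]
Take $V,W,m,N$ as in \autoref{lem:cube}. Choose a nondecreasing function $j\colon\R\to\{0,\dots,2m\}$ that equals $2m$ for $r\ge-3$, and takes every value on an interval of length at least $4$. Put $\Pi(r)=\Pi_{j(r)}$. Let $\DK$ be the Dold--Kan functor, applied to connective covers. For a family of cubes $A$, define a persistent space by the Borel construction
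\[
\widehat A(r)=E\Pi(r)\times_{\Pi(r)}\DK\big(\Sigma^N\Psi A(r)\big).
\]
This construction preserves weak equivalences. The inclusions $\Pi(r)\subseteq\Pi(r+\delta)$ give natural maps $\widehat{A^\delta}\to(\widehat A)^\delta$, compatible with composition of shifts and with $\tau^\delta$. Hence $\widehat V$ and $\widehat W$ are weakly $1$--interleaved. They are connected at each $r$, have fundamental group $\Pi(r)$, and are contractible for very negative $r$.

Suppose that $\widehat V$ and $\widehat W$ are $\delta$--homotopy-interleaved, with $\delta<3$. We show that $V$ and $W$ are too, which gives $\dH(\widehat V,\widehat W)\ge c$.

Let $Z\colon I^\delta\to\Spaces$ be an interleaving whose two sides are weakly equivalent to $\widehat V$ and $\widehat W$. Choose $r_0$ such that $j(r_0+3)=0$. Discard the indices that are not above $(r_0,0)$, and choose a point in $Z(r_0,0)$. Then $Z$ is a diagram of pointed spaces. Each side starts at a contractible space, so it is equivalent to $\widehat V$ or $\widehat W$ as a pointed diagram.

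On fundamental groups, $Z$ is a $\delta$--interleaving of $r\mapsto\Pi(r)$ with itself. This is given by an automorphism $\alpha$ of $\Pi$ with $\alpha^{\pm1}\Pi(r)\subseteq\Pi(r+\delta)$ for all $r$. By the choice of $j$, the automorphism $\alpha$ preserves every $\Pi_j$. By \autoref{lem:inner}, it is inner.

Now restrict to $r\ge-3$, where all maps in $Z$ are isomorphisms on fundamental groups. Taking universal covers gives a $\delta$--interleaving of $\Pi$--spaces. One side is equivalent to $\DK(\Sigma^N\Psi V)$. The other is equivalent to $\DK(\Sigma^N\Psi W)$ with the action twisted by $\alpha$. Since $\alpha$ is inner, the twisted action is naturally isomorphic to the untwisted one.

If $M$ is a rational complex with homology in degrees at least $N$, then $\DK(M)$ is a product of rational Eilenberg--Mac\,Lane spaces. So the natural map $\widetilde C_*(\DK(M);\Q)\to M$ is an isomorphism on homology in degrees less than $2N$. Apply reduced rational chains to our interleaving, truncate to degrees less than $2N$, desuspend $N$ times, and apply $\Theta$. By \autoref{lem:cube}(2), the result is a $\delta$--interleaving between models of $V$ and $W$ on $r\ge-3$. Both are acyclic for $r<-2$, so extending by zero gives a $\delta$--homotopy interleaving of $V$ and $W$.
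\end{proof}

\section{Applications: persistent Whitehead theorems}

\subsection{Spaces}

We use the following theorem, which concerns only the homotopy category. We refer to \cite{LS} for the definition of a map inducing interleavings on homotopy groups.

\begin{theorem}[{\cite[Theorem B]{LS}}]\label{thm:LSB}
Let $F,G\colon\R^n\to\Spaces$ be projectively cofibrant and $d$--skeletal. If a map $F\to G^\delta$ in the homotopy category induces $\delta$--interleavings on all homotopy groups, then $F$ and $G$ are weakly $4(d+1)\delta$--interleaved.
\end{theorem}

\begin{proof}[Proof of \autoref{thmC}(i)]
Combine \autoref{thm:LSB} with \autoref{thmA}.
\end{proof}

\subsection{The Taylor telescope}

Let $P=(\R_{\ge0})^n$, and let $P_{\le k}$ be the set of points with at most $k$ nonzero coordinates. It is preserved by the flow. A \emph{finite grid} is a product of $n$ finite subsets of $\R_{\ge0}$ that contain $0$. A functor on $P$ is \emph{tame} if it is weakly equivalent to the pullback of a functor on a finite grid, along the map that rounds down.

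\begin{proof}[Proof of \autoref{thmC}(ii)]
Restrict everything to $P_{\le k}$, and let $C$ be the cone of the given map $f\colon F\to G^\delta$. The kernel and cokernel of $H_*(f)$ are killed by $\tau^{2\delta}$. So each of the $k+1$ maps
\[
C\to C^{4\delta}\to\cdots\to C^{\lambda},\qquad\lambda=4(k+1)\delta,
\]
is zero on homology.

For a finite grid $T$, pullback from $T\cap P_{\le k}$ is left Kan extension along the inclusion, so it is fully faithful on derived categories. Hence the whole sequence is pulled back from $T\cap P_{\le k}$, for a single large enough $T$. Every module over this finite poset has projective dimension at most $k$. Indeed, its Betti numbers at a point are computed by a Koszul complex whose length is the number of nonzero coordinates. By the ghost lemma \cite[Theorem 8.3]{Chr}, a composite of $k+1$ maps that are zero on homology is then zero in the derived category. So $\tau^\lambda$ vanishes on $C$.

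The triangle $F\to G^\delta\to C$ now gives maps $g_1,g_2\colon G^\delta\to F^\lambda$ with $f^\lambda g_1=\tau^\lambda$ and $g_2f=\tau^\lambda$. They satisfy
\[
\tau^\lambda g_1=g_2^\lambda f^\lambda g_1=\tau^\lambda g_2 .
\]
Both composites of this common map with $f$ equal $\tau^{2\lambda}$. Composing with further shift maps, we see that $F$ and $G$ are weakly $2\lambda$--interleaved on $P_{\le k}$. Homotopy left Kan extension to $P$ preserves weak interleavings, so $\dHo(T_kF,T_kG)\le8(k+1)\delta$. \autoref{thmA} completes the proof.
\end{proof}

\end{document}
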